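# A short proof of Shalom's critical exponent inequalities

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction and discussion of the main results
2. Geometric preliminaries
3. The main estimate
4. Proofs of Theorems 1.1, 1.2 and 1.3
5. Further remarks

## 1. Introduction and discussion of the main results

I. *Introduction.* A lattice in a rank one simple Lie group may have many discrete embeddings in other rank one groups. Shalom [Sh] proved that, apart from the case of $\mathrm{SL}_2(\mathbb R)$, no such embedding in $\mathrm{SO}(m,1)$ or $\mathrm{SU}(m,1)$ lowers the critical exponent. He also extended this inequality to fundamental groups of manifolds with an action of the ambient group, and to noninjective homomorphisms. His proofs use the classification of unitary representations with first cohomology, sharp decay estimates for matrix coefficients, and an induction theorem for cohomology.

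Several other approaches cover part of these results. For uniform lattices, Bourdon [Bo] and Yue [Yue] obtained the inequality under geometric assumptions on the image. Besson, Courtois and Gallot [BCG] removed those assumptions by means of natural maps. Kapovich's theorem [Ka], based on natural maps and relative homology, allows cusps when source and target are real hyperbolic. The shortest route known to us, again for uniform lattices, is that of Bourdon, Martin and Valette [BMV]. It compares a nonvanishing theorem for $\ell^p$-cohomology with Pansu's computation [Pa] of the $L^p$-cohomology of rank one symmetric spaces.

Here we deduce all three inequalities, including the nonuniform case, from one elementary estimate. The argument uses no representation theory, cohomology, boundary maps or ergodic theorems. Beyond the basic geometry of the symmetric space, the only result it quotes is the description of the cusps of a nonuniform lattice.

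II. *Statement of the main results.* Throughout, $G$ is a connected simple Lie group of real rank one with finite center, not locally isomorphic to $\mathrm{SL}_2(\mathbb R)$. Its symmetric space $X=G/K$ is scaled to have maximal sectional curvature $-1$, and $\delta(G)$ denotes the exponential rate of volume growth of $X$. Thus $\delta(G)=n-1$ for $\mathrm{SO}(n,1)$, $n\ge3$, and $\delta(G)=2n$ for $\mathrm{SU}(n,1)$, $n\ge2$.

We also fix a countable group $\Lambda$ acting by isometries on a CAT$(-1)$ space $Y$ with base point $y_0$. The main examples are the discrete subgroups of $\mathrm{SO}(m,1)$ and $\mathrm{SU}(m,1)$.

1.0 *Definition.* $\delta(\Lambda)=\inf\{s\ge 0\mid \sum_{\lambda\in\Lambda}e^{-s\,d(y_0,\lambda y_0)}<\infty\}\in[0,\infty]$.

For discrete subgroups of $G$ the exponent is computed in $X$. Recall that $\delta(\Gamma)=\delta(G)$ for every lattice $\Gamma<G$.

1.1 THEOREM. *If $\Lambda$ is isomorphic to a lattice $\Gamma<G$, uniform or not, then $\delta(\Gamma)\le\delta(\Lambda)$.*

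This contains Theorem 1.1 of [Sh]. The next two statements contain its two generalizations, Theorems 1.2 and 1.4 of that paper.

1.2 THEOREM. *Let $\hat M\to M$ be a regular covering of a compact manifold, with deck group $\Lambda$. Suppose that $G$ acts continuously on $\hat M$, commutes with $\Lambda$, and preserves the lift of a finite nonzero Borel measure on $M$. If the orbit map $G\to\hat M$ of almost every point is proper, then $\delta(G)\le\delta(\Lambda)$.*

To recover Shalom's formulation for $\mathrm{SO}(n,1)$, take $\hat M$ to be the universal cover of $M$, and replace $G$ by its universal cover, which still has finite center.

1.3 THEOREM. *Let $\Gamma<G$ be a lattice and $\varphi:\Gamma\to\Lambda$ a surjective homomorphism. Then*
$$\delta(\Gamma)\le\max\Big\{\delta(\operatorname{Ker}\varphi),\frac{\delta(\Gamma)}2\Big\}+\max\Big\{\frac{\delta(\Lambda)}2,1\Big\}.$$

III. *The approach.* Write
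$$(z|z')_y=\tfrac12\big(d(y,z)+d(y,z')-d(z,z')\big)\ge0$$
for the Gromov product in $Y$. We outline the proof of Theorem 1.1 for uniform $\Gamma$. Let $f:X\to\Lambda y_0$ be equivariant and coarsely Lipschitz, and let $(p_t)$ be a random geodesic, distributed according to the Liouville measure of $\Gamma\backslash X$. For $s>\max\{\delta(\Lambda),1\}$ one has, after averaging $t$ over a unit interval,
$$e^{-o(t)}\ \le\ \mathbb E\,e^{-(f(p_t)|f(p_{-t}))_{f(p_0)}}\ \lesssim\ e^{t}\;\mathbb E\,e^{-d(f(p_0),f(p_t))}\ \lesssim\ e^{t}\,e^{-\delta(G)t/s}.$$

- The first inequality is Jensen's. The mean of the Gromov product is $D(t)-\frac12D(2t)$, where $D(t)=\mathbb E\,d(f(p_0),f(p_t))$, and this is $o(t)$ because $D$ is subadditive.
- The second holds because $p_t$ and $p_{-t}$ are joined by a half circle about $p_0$ of length $\pi\sinh t$.
- The third is Hölder's inequality, combined with the convergence of the Poincaré series.

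Comparing the two ends gives $s\ge\delta(G)$. To allow cusps, we carry an integrable weight through the same computation.

The ingredients have precedents. Playing the length of curves against volume growth is the length–area idea behind Pansu's vanishing theorem [Pa]. The $s$-summability of $e^{-d(y_0,\cdot)}$ along an orbit is also the starting point of [BMV]. Lemma 2.1 is a weak form of a theorem of Nica and Špakula [NS, Theorem 5.1], and Lemma 4.1 is a crude version of the cusp estimate in [Sh, Theorems 3.6 and 3.7]. That the existence of a drift forces sublinear Gromov products is familiar from random walks on hyperbolic spaces. Large cycles are averaged over a measured coupling, for a different purpose, in [DKLT]. What appears to be new is the direct comparison of the drift with the half circle, which takes the place of both the vanishing and the nonvanishing theorems for cohomology.

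## 2. Geometric preliminaries

I. *Notation and standard facts.* Let $p_0\in X$ be the point fixed by $K$, and put $|g|=d(p_0,gp_0)$ and $\delta=\delta(G)$. The notation $\lesssim$ means inequality up to a constant factor, independent of the points, paths and radii involved.

Let $(a_t)$ be a one-parameter group of transvections such that $t\mapsto a_tp_0$ is a unit speed geodesic. Let $m_1,m_2$ be the multiplicities of the simple root and of its double, so that $\delta=m_1+2m_2$. We use three textbook facts (see e.g. [He]).

**(X1)** In the coordinates $g=ka_tk'$, $t\ge0$, Haar measure is $J(t)\,dk\,dt\,dk'$, where $J(t)=(\sinh t)^{m_1}(\sinh 2t)^{m_2}$ and $dk$ has mass one. In particular $J(t)\gtrsim e^{\delta t}$ for $t\ge1$, and $\{|g|\le R\}$ has measure $\lesssim e^{\delta R}$ for $R\geq 0$.

**(X2)** There is a one-parameter subgroup $(r_\theta)$ of $K$ such that $\theta\mapsto r_\theta a_tp_0$ has speed $\sinh t$ and $r_\pi a_tp_0=a_{-t}p_0$. It consists of the rotations of a totally geodesic plane of curvature $-1$.

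**(X3)** The flow for time $t$ toward a point at infinity contracts the horospheres centered there by $e^{-t}$ in $m_1$ directions and by $e^{-2t}$ in $m_2$ directions. Hence it multiplies volume by $e^{-\delta t}$.

Put $\kappa=1$ if $m_2=0$ and $\kappa=2$ otherwise. The exclusion of $\mathrm{SL}_2(\mathbb R)$ will be used only through the inequality
$$\delta\ge2\kappa.\tag{1}$$

II. *Chains in CAT$(-1)$ spaces.*

2.1 LEMMA. *For $y,z_0,\dots,z_n\in Y$ with $n\ge1$,*
$$e^{-(z_0|z_n)_y}\le e\sum_{j=1}^n e^{-(z_{j-1}|z_j)_y}.$$

*Proof.* Put $R=(z_0|z_n)_y+1$ and $u_j=(z_{j-1}|z_j)_y$. If some $u_j\le R$, that term alone gives the inequality. Otherwise every $z_j$ is at distance greater than $R$ from $y$. Let $z'_j$ be the point of $[y,z_j]$ at distance $R$ from $y$.

Consider the comparison triangle of $y,z_{j-1},z_j$ in the hyperbolic plane. Let $a,b$ be its sides at $y$, and $\theta$ the angle between them. The half-angle formula gives
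$$\sin^2\frac\theta2=\frac{\sinh(a-u_j)\sinh(b-u_j)}{\sinh a\,\sinh b}\le e^{-2u_j}.$$
By comparison,
$$d(z'_{j-1},z'_j)\le 2\sinh\frac{d(z'_{j-1},z'_j)}2\le2\sinh R\,\sin\frac\theta2\le e^{R-u_j}.$$
On the other hand, the triangle inequality gives $d(z_0',z_n')\ge2R-2(z_0|z_n)_y=2$. Hence $2\le e^R\sum_j e^{-u_j}$, which implies the claim. $\square$

III. *Bundles and weights.* As in [Sh, §6], it is convenient to treat lattices and coverings together.

2.2 *Definition.* A *bundle* is a standard Borel space $\Omega$ with a $\sigma$-finite measure $\mu$, equipped with

- commuting measure preserving Borel actions of $\Lambda$ on the left and of $G$ on the right;
- a Borel set $F$ with $0<\mu(F)<\infty$, such that $\Omega$ is the disjoint union of the sets $\lambda F$, $\lambda\in\Lambda$.

Define $f:\Omega\to Y$ by $f=\lambda y_0$ on $\lambda F$, and put $\ell(x)=d(y_0,f(x))$.

A *weight* is a $\Lambda$-invariant Borel function $w:\Omega\to[1,\infty)$, continuous along $G$-orbits and integrable on $F$, such that for some constant $C$
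$$d(f(x),f(xg))\le C\qquad\text{whenever}\quad |g|\le 1/w(x).\tag{2}$$

In particular, (2) applies to all $g\in K$. In the cocompact situations, the constant function $1$ is a weight.

Since $Fg$ is again a fundamental domain for $\Lambda$, every $\Lambda$-invariant Borel function $u\ge0$ satisfies
$$\int_Fu(xg)\,d\mu(x)=\int_Fu\,d\mu\qquad(g\in G).\tag{3}$$
Decomposing $\Omega$ into the sets $\lambda F$ gives, for $q,s>0$,
$$\int_\Omega w^qe^{-s\ell}\,d\mu=\int_Fw^q\,d\mu\cdot\sum_{\lambda\in\Lambda}e^{-s\,d(y_0,\lambda y_0)}.\tag{4}$$

2.3 LEMMA. *Let $w$ be a weight and $x\in\Omega$. Let $(g_\tau)_{0\le\tau\le L}$, with $L\ge1$, be a continuous path in $G$ such that $\tau\mapsto g_\tau p_0$ has unit speed. Put $z(\tau)=f(xg_\tau)$. Then*
$$\text{(a)}\quad d(z(0),z(L))\lesssim\int_0^Lw(xg_\tau)\,d\tau,$$
$$\text{(b)}\quad e^{-(z(0)|z(L))_{y_0}}\lesssim\int_0^L(we^{-\ell})(xg_\tau)\,d\tau .$$

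*Proof.* Let $W=\int_0^Lw(xg_\tau)\,d\tau\ge1$. Cut $[0,L]$ into $n=\lceil W\rceil\le 2W$ intervals $I_j=[\tau_{j-1},\tau_j]$, on each of which the integral of $w(xg_\tau)$ equals $W/n\in[\frac12,1]$. Each $I_j$ contains a point $\tau$ with $|I_j|\le1/w(xg_\tau)$. By (2), the set $z(I_j)$ therefore has diameter at most $2C$. This proves (a).

It also shows that $(z(\tau_{j-1})|z(\tau_j))_{y_0}\ge\ell(xg_\tau)-3C$ for every $\tau\in I_j$. Hence
$$e^{-(z(\tau_{j-1})|z(\tau_j))_{y_0}}\le2e^{3C}\int_{I_j}(we^{-\ell})(xg_\tau)\,d\tau .$$
Summing over $j$ and applying Lemma 2.1 gives (b). $\square$

## 3. The main estimate

3.1 PROPOSITION. *Let $\Omega$ be a bundle with a weight $w$, and let $B\subset F$ be a Borel set of positive measure. Let $m_R(x)$ be the Haar measure of $\{g\in G\mid |g|\le R,\ xg\in B\}$. Then for every $s\ge1$,*
$$\int_\Omega m_R\,w\,e^{-s\ell}\,d\mu\ \ge\ e^{(\delta-s)R-o(R)}\qquad(R\to\infty).$$

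*Proof.* For a Borel function $u\ge0$ on $\Omega$, let $\mathbb E_t[u]$ denote the mean of $u(xka_tk')$ over $(x,k,k')\in B\times K\times K$. We take $t\ge1$.

(i) *The drift.* Put
$$D(t)=\int_Fd(f(x),f(xa_t))\,d\mu(x),\qquad P_t(x)=(f(xa_t)|f(xa_{-t}))_{f(x)}.$$
By (3) and the triangle inequality, $D$ is subadditive. By (3) and Lemma 2.3(a), $D(t)\lesssim t$. Fekete's lemma then shows that $D(t)/t$ has a finite limit. Using (3) once more,
$$\int_FP_t\,d\mu=D(t)-\tfrac12D(2t)=o(t).$$
Since $P_t$ is nonnegative and $\Lambda$-invariant, the mean of $P_t(xk)$ over $B\times K$ is also $o(t)$. By Jensen's inequality,
$$\text{the mean of } e^{-P_t(xk)}\text{ over } B\times K\text{ is at least } e^{-o(t)}.\tag{5}$$

(ii) *The half circle.* Fix $x\in B$ and $k,k'\in K$. Apply Lemma 2.3(b) to the point $xk$ and the path $r_\theta a_tk'$, $0\le\theta\le\pi$, parametrized by the arc length $\tau=\theta\sinh t$. By (X2), this path starts in $a_tK$ and ends in $a_{-t}K$. So by (2), the points $z(0)$, $z(L)$ and $y_0=f(x)$ lie within $C$ of $f(xka_t)$, $f(xka_{-t})$ and $f(xk)$, respectively. Thus
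$$e^{-P_t(xk)}\lesssim e^t\int_0^\pi(we^{-\ell})(xkr_\theta a_tk')\,d\theta .$$
Take the mean over $x,k,k'$. The rotation $r_\theta$ is absorbed into $k$, and (5) gives
$$\mathbb E_t[we^{-\ell}]\ge e^{-t-o(t)}.\tag{6}$$

(iii) *The volume.* By (3), $\mathbb E_t[w]\le\mu(B)^{-1}\int_Fw\,d\mu$. Hölder's inequality
$$\mathbb E_t[we^{-\ell}]\le\mathbb E_t[w]^{1-1/s}\;\mathbb E_t[we^{-s\ell}]^{1/s}$$
therefore turns (6) into $\mathbb E_t[we^{-s\ell}]\ge e^{-st-o(t)}$. Finally, by Fubini's theorem, the unimodularity of $G$, and (X1),
$$\int_\Omega m_Rwe^{-s\ell}\,d\mu=\int_{|g|\le R}\int_B(we^{-s\ell})(xg)\,d\mu(x)\,dg=\mu(B)\int_0^R\mathbb E_t[we^{-s\ell}]\,J(t)\,dt .$$
The interval $[R-1,R]$ alone contributes at least $e^{(\delta-s)R-o(R)}$. $\square$

3.2 COROLLARY. *If, for some such $B$, the functions $m_R$ are bounded uniformly in $R$, then $\delta(G)\le\delta(\Lambda)$.*

*Proof.* Let $s>\max\{\delta(\Lambda),1\}$. By (4), the integral in Proposition 3.1 stays bounded as $R\to\infty$, so $\delta\le s$. Hence $\delta\le\max\{\delta(\Lambda),1\}$, and $\delta>1$ by (1). $\square$

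## 4. Proofs of Theorems 1.1, 1.2 and 1.3

I. *The bundle of a lattice.* Let $\Gamma<G$ be a lattice and $\varphi:\Gamma\to\Lambda$ a surjective homomorphism with kernel $N$. The groups $\Lambda\cong\Gamma/N$ and $G$ act on $\Omega=N\backslash G$, preserving the measure induced by Haar measure.

4.1 LEMMA. *For a suitable Borel fundamental domain $E\subset G$ of $\Gamma$, the image $F$ of $E$ makes $\Omega$ a bundle admitting a weight $w$, with $\int_Fw^q\,d\mu<\infty$ for all $q<2$.*

*Proof.* We use the following result of Garland and Raghunathan [GR]. There is a locally finite $\Gamma$-invariant family of open horoballs in $X$, with pairwise disjoint closures, such that $\Gamma$ acts cocompactly on their complement $X_0$. If $\Gamma$ is uniform, the family is empty and $X_0=X$.

Let $h=d(\cdot,X_0)$. Let $\rho:X\to X_0$ be the equivariant retraction that pushes each horoball onto its boundary, along the geodesics issuing from its center. By (X3), $\rho$ multiplies the length of a path in $\{h\le t\}$ by at most $e^{\kappa t}$. Also by (X3), the volume of $\Gamma\backslash\{h>t\}$ is $\lesssim e^{-\delta t}$. Put
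$$w(Nx)=e^{\kappa(h(xp_0)+1)}\qquad(x\in G).$$
Then $w^q$ is integrable on $\Gamma\backslash G$ whenever $q\kappa<\delta$. By (1), this includes all $q<2$.

Choose $b$ such that $X_0$ lies in the $b$-neighborhood of $\Gamma p_0$. Take any Borel fundamental domain for $\Gamma$ in $G$. Move each of its points $x$ by the first element $\gamma$, in a fixed enumeration of $\Gamma$, for which $d(\gamma\rho(xp_0),p_0)\le b$. This produces a Borel fundamental domain $E$ such that $d(\rho(xp_0),\gamma p_0)\le b$ whenever $x\in\gamma E$.

To verify (2), let $x\in\gamma E$ and $xg\in\gamma'E$, with $|g|\le1/w(Nx)\le1$. On the segment $[xp_0,xgp_0]$ we have $h\le h(xp_0)+1$, so its image under $\rho$ has length at most $1$. Hence $|\gamma^{-1}\gamma'|\le2b+1$. This leaves finitely many possibilities for $\gamma^{-1}\gamma'$, and therefore for
$$d(f(Nx),f(Nxg))=d(y_0,\varphi(\gamma^{-1}\gamma')y_0).\qquad\square$$

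II. *Proof of Theorem* 1.1. Apply Lemma 4.1 with $N$ trivial, so that $\Omega=G$, and take $B=F$. Then $m_R(x)$ is at most the Haar measure of $x^{-1}F$, which is the covolume of $\Gamma$. Corollary 3.2 gives $\delta(\Gamma)=\delta(G)\le\delta(\Lambda)$. $\square$

III. *Proof of Theorem* 1.2. Take $\Omega=\hat M$, with the action of $G$ written on the right, and let $F$ be a relatively compact Borel fundamental domain for $\Lambda$. The relatively compact set $FK$, and likewise $F\cdot\{|g|\le1\}$, meets only finitely many of the sets $\lambda F$. Hence $w=1$ is a weight.

Let $T(x)$ be the Haar measure of $\{g\mid xg\in F\}$. By properness, $T$ is finite almost everywhere. Choose $b$ so large that $B=\{x\in F\mid T(x)\le b\}$ has positive measure. If the orbit of $x$ misses $B$, then $m_R(x)=0$. Otherwise $xg_0\in B$ for some $g_0$, and by invariance of Haar measure $m_R(x)\le T(xg_0)\le b$. Corollary 3.2 applies. $\square$

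IV. *Proof of Theorem* 1.3. We may assume $\delta(\Lambda)<\infty$. Use the bundle of Lemma 4.1, and fix
$$\sigma>\max\{\delta(N),\delta/2\},\qquad s>\max\{\delta(\Lambda)/2,1\}.$$
We must show that $\delta\le\sigma+s$. Let $B$ be the image of a Borel set of positive measure contained in $E\cap\{|g|\le b\}$, for some $b$. We first prove that
$$\|m_R\|_2\lesssim e^{\sigma R}.\tag{7}$$

Put $S=R+b$, and for $x\in G$ let $\nu(x)$ be the number of $\gamma\in N$ with $d(xp_0,\gamma p_0)\le S$. Then $m_R(Nx)\lesssim\nu(x)$. Unfolding one factor of $\nu^2$ gives
$$\int_{N\backslash G}\nu^2\,d\mu=\int_{|x|\le S}\nu(x)\,dx=\sum_{\gamma\in N}\operatorname{Haar}\{x\mid d(xp_0,p_0)\le S,\ d(xp_0,\gamma p_0)\le S\}.$$

Only the elements with $|\gamma|\le2S$ contribute. Let $c$ be the midpoint of $[p_0,\gamma p_0]$, and let $p$ be within $S$ of both endpoints. The hyperbolic median formula and the CAT$(-1)$ property of $X$ give
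$$\cosh d(p,c)\,\cosh(|\gamma|/2)\le\cosh S,$$
so $d(p,c)\le S-|\gamma|/2+\log4$. Using (X1), then $\delta\le2\sigma$, and then $\sigma>\delta(N)$, we obtain
$$\|m_R\|_2^2\ \lesssim\sum_{\gamma\in N,\ |\gamma|\le2S}e^{\delta(S-|\gamma|/2)}\ \le\ e^{2\sigma S}\sum_{\gamma\in N}e^{-\sigma|\gamma|}\ \lesssim\ e^{2\sigma R}.$$
This is (7).

Now let $q\in(1,2)$ be so close to $2$ that $qs>\delta(\Lambda)$, and let $q'>2$ be the conjugate exponent. By (4) and Lemma 4.1, $we^{-s\ell}\in L^q(\Omega)$. By (X1), $\|m_R\|_\infty\lesssim e^{\delta R}$. Proposition 3.1, Hölder's inequality and (7) yield
$$e^{(\delta-s)R-o(R)}\ \lesssim\ \|m_R\|_{q'}\ \le\ \|m_R\|_2^{2/q'}\|m_R\|_\infty^{1-2/q'}\ \lesssim\ e^{(2\sigma/q'+(1-2/q')\delta)R}.$$
Letting $R\to\infty$ and then $q\to2$ gives $\delta-s\le\sigma$. $\square$

## 5. Further remarks

5.1. The proof shows where $\mathrm{SL}_2(\mathbb R)$ is exceptional. There $\delta=\kappa=1$, and in the presence of a cusp the function $e^h$ just fails to be integrable. Theorem 1.1 is indeed false in that case, since a free lattice is isomorphic to Schottky groups of arbitrarily small critical exponent.

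5.2. The proof of Theorem 1.2 needs only that $T$ be finite on a subset of $F$ of positive measure. It therefore suffices to assume properness of the orbit map on a set of positive measure.

5.3. The representation theoretic results of [Sh], Theorems 1.9–1.12, are bypassed here and not reproved. Nor do we treat the other applications given there, Theorems 1.5–1.7. Because of the error term $o(R)$, Proposition 3.1 says nothing about the case of equality, for which we refer to [Bo], [Yue] and [BCG].
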